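\documentclass[12pt]{amsart}
\usepackage{amssymb, amsmath}
\usepackage{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\B}{\mathcal{B}(H)}
\newcommand{\HS}{\mathcal{C}_2(H)}
\newcommand{\C}{\mathbb{C}}
\newcommand\tr{\operatorname{Tr}}

\begin{document}

\title[Moln\'ar's theorem on 2-local *-automorphisms]{An elementary proof of Moln\'ar's theorem on 2-local *-automorphisms of $\B$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $H$ be a separable Hilbert space and let $\phi:\B\to\B$ be a map such that $\phi(A)+\phi(B)$ is always unitarily similar to $A+B$. Moln\'ar proved that $\phi$ is a *-automorphism or, if $\dim H=2$, possibly a *-antiautomorphism. We give a short proof which treats all dimensions together and uses no structure theorem for isometries or preservers. The automorphism is read off from the value of $\phi$ at a single weighted shift. We also obtain short proofs of Moln\'ar's companion theorems on products and on 2-local isometries.
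\end{abstract}

\maketitle

\section{Introduction and Statements of the Results}

A self-map of an algebra, linear or not, is a \emph{2-local automorphism} if on each pair of elements it agrees with some automorphism. Let $H$ be a separable complex Hilbert space, as it will be throughout, and let $\B$ be the algebra of bounded operators on $H$. \v Semrl \cite{Sem}, to whom the notion is due, proved that the 2-local automorphisms of $\B$ are automorphisms. For a recent analogue for separable $C^*$-algebras, see \cite{TX}.

Moln\'ar \cite{Mol} discovered that, for *-automorphisms, it is enough to require the sum of the two defining equations. This point of view was later carried over to other structures in \cite{GM, MolNew}. Write $A\cong B$ if $A=UBU^*$ for some unitary $U$. The *-automorphisms of $\B$ are exactly the maps $A\mapsto UAU^*$, so the main theorem of \cite{Mol} can be stated as follows.

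\begin{theorem}[Moln\'ar]\label{T:sum}
Let $\phi:\B\to\B$ be any map satisfying
\begin{equation}\label{E:sum}
\phi(A)+\phi(B)\cong A+B,\qquad A,B\in\B.
\end{equation}
Then either $\phi$ is a *-automorphism, or $\dim H=2$ and $\phi$ is a *-antiautomorphism.
\end{theorem}

The purpose of this note is to give a simpler proof. In \cite{Mol} the theorem is deduced from a result on 2-local isometries (Theorem \ref{T:iso} below). That route needs the description of the surjective isometries of $\B$, Kuzma's theorem \cite{Kuz} on additive maps decreasing rank one, and an iteration through linear combinations of up to four unitaries. Antiautomorphisms are then excluded by different arguments in finite and in infinite dimension. Mori \cite[Theorem 2.1]{Mori} later found a short proof that 2-local isometries are affine on a class of spaces which includes $\B$. This yields the real-linearity of $\phi$. To finish from there one still needs complex-linearity, a theorem on linear local automorphisms such as that of Bre\v sar and \v Semrl \cite{BS}, and a discussion of the finite-dimensional case.

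We use none of these results. Taking the trace of the square in \eqref{E:sum} shows that $\phi$ preserves the Hilbert--Schmidt inner product. We arrange that $\phi$ fixes one weighted shift, and the Cauchy--Schwarz inequality then forces it to fix every subdiagonal matrix unit. A generic rank-one projection is determined by its subdiagonal and one diagonal entry, and this quickly identifies $\phi$. In particular, surjectivity needs no separate proof.

The same argument gives the multiplicative version, whose proof in \cite{Mol} is an independent one, several pages long and based on Wigner's theorem.

\begin{theorem}[Moln\'ar]\label{T:prod}
Let $\phi:\B\to\B$ be any map satisfying
\begin{equation}\label{E:prod}
\phi(A)\phi(B)\cong AB,\qquad A,B\in\B.
\end{equation}
Then $\phi$ or $-\phi$ is a *-automorphism.
\end{theorem}

Several ingredients are borrowed. Normalizing a local map at well-chosen diagonal and shift operators goes back to \cite{Sem}. Obtaining linearity from a trace identity is a standard device, used also in \cite{Mol}. Recovering a rank-one projection from neighboring coordinates, all assumed nonzero, is the idea of Geh\'er's proof of Wigner's theorem \cite{Geh}. Lemma \ref{L:id} and its short proof are taken from Havlicek and \v Semrl \cite[Lemma 3.3]{HS}. What we add is the weighted shift argument of Lemma \ref{L:shift} and the direct reduction of both theorems to it.

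\section{Proofs}

For $x,y\in H$ let $x\otimes y$ be the operator $z\mapsto\langle z,y\rangle x$. Let $\HS$ be the space of Hilbert--Schmidt operators, with inner product $\langle A,B\rangle=\tr AB^*$ and norm $\|\cdot\|_2$. Thus $\langle A,x\otimes y\rangle=\langle Ay,x\rangle$. We fix an orthonormal basis $e_1,e_2,\dots$ of $H$, finite or infinite, and write $x_n=\langle x,e_n\rangle$.

We use three elementary facts. The first two follow by expanding the squared norm of the relevant difference.
\begin{itemize}
\item[(a)] If $\|X\|_2^2=\|Y\|_2^2=\langle X,Y\rangle$, then $X=Y$.
\item[(b)] A self-map of a real or complex inner product space which preserves the inner product is linear.
\item[(c)] For nonzero vectors $x,y,u,v$, the operator $x\otimes y+u\otimes v$ has rank at most one if and only if $u\in\C x$ or $v\in\C y$.
\end{itemize}

The proof of Theorem \ref{T:sum} rests on two lemmas.

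\begin{lemma}\label{L:shift}
Let $\psi:\HS\to\HS$ preserve the inner product and satisfy $\psi(A)\cong A$ for all $A\in\HS$. Then $\psi$ is the restriction of a map $\theta$ which is a *-automorphism of $\B$ or, if $\dim H=2$, possibly a *-antiautomorphism.
\end{lemma}

\begin{proof}
The case $\dim H\le 1$ is trivial, so let $\dim H\geq 2$. By (b), $\psi$ is linear. Put
\[
E_n=e_{n+1}\otimes e_n\quad(1\le n<\dim H),\qquad S=\sum_n 2^{-n}E_n .
\]
Since $\psi(S)\cong S$, we may compose $\psi$ with a *-automorphism and assume that $\psi(S)=S$.

\smallskip
\emph{Step 1: $\psi$ fixes every $E_n$.}
Suppose that $\psi(E_k)=E_k$ for all $k<n$. Write $\psi(E_n)=u\otimes v$ with unit vectors $u,v$, and put
\[
c_k=\langle\psi(E_n),E_k\rangle=u_{k+1}\overline{v_k}.
\]
Then $\sum_k|c_k|\le1$ by the Cauchy--Schwarz inequality, and $c_k=\langle E_n,E_k\rangle=0$ for $k<n$. From $\langle\psi(E_n),S\rangle=\langle E_n,S\rangle=2^{-n}$ we get
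\[
1=\sum_{k\ge n}2^{n-k}c_k\le |c_n|+\frac12\sum_{k>n}|c_k|\le 1-\frac12\sum_{k>n}|c_k|.
\]
Hence $c_k=0$ for $k>n$, and so $c_n=1$. By (a), $\psi(E_n)=E_n$.

\smallskip
\emph{Step 2: we may assume that $\psi$ also fixes $P=e_2\otimes e_2$.}
Write $\psi(P)=z\otimes z$ with a unit vector $z$. As $P+E_1$ has rank one, so has its image $z\otimes z+E_1$, and (c) gives $z\in\C e_1\cup\C e_2$. If $\dim H\ge3$, the same reasoning for $P+E_2$ gives $z\in\C e_2\cup\C e_3$, so $\psi(P)=P$. If $\dim H=2$ and $z\in\C e_1$, we compose $\psi$ with the *-antiautomorphism
\[
\begin{pmatrix}a&b\\c&d\end{pmatrix}\mapsto\begin{pmatrix}d&b\\c&a\end{pmatrix}.
\]
The new map fixes $E_1$ and $P$, preserves the inner product, and sends rank-one projections to rank-one projections. Nothing else is used below.

\smallskip
\emph{Step 3: $\psi$ is the identity.}
Let $x$ be a unit vector with no zero coordinate, and write $\psi(x\otimes x)=y\otimes y$. Taking inner products with $P$ and with the $E_n$, we find
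\[
|y_2|=|x_2|,\qquad y_{n+1}\overline{y_n}=x_{n+1}\overline{x_n}\quad(1\le n<\dim H).
\]
Multiplying $y$ by a scalar of modulus one, we arrange that $y_2=x_2$. The remaining equations give in turn $y_1=x_1$, $y_3=x_3$, $y_4=x_4$, and so on. Thus $\psi$ fixes $x\otimes x$, and for every $A\in\HS$,
\[
\langle\psi(A)x,x\rangle=\langle\psi(A),\psi(x\otimes x)\rangle=\langle A,x\otimes x\rangle=\langle Ax,x\rangle.
\]
Such vectors $x$ are dense in the unit sphere, so $\psi(A)=A$.
\end{proof}

\begin{lemma}\label{L:id}
Let $A,B\in\B$ be invertible. If $A-F$ and $B-F$ are invertible for the same rank-one operators $F$, then $A=B$.
\end{lemma}

\begin{proof}
The operator $A-x\otimes y=A\bigl(I-(A^{-1}x)\otimes y\bigr)$ fails to be invertible exactly when $\langle A^{-1}x,y\rangle=1$. So $\langle A^{-1}x,y\rangle=1$ if and only if $\langle B^{-1}x,y\rangle=1$. Rescaling $x$ shows that these two inner products agree whenever one of them is nonzero. Hence $A^{-1}=B^{-1}$.
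\end{proof}

\begin{proof}[Proof of Theorem \ref{T:sum}]
Taking $B=A$ in \eqref{E:sum} gives $\phi(A)\cong A$. In particular, $\phi$ maps $\HS$ into itself. For $A,B\in\HS$, square both sides of \eqref{E:sum} and take traces. As $\tr\phi(A)^2=\tr A^2$ and $\tr\phi(B)^2=\tr B^2$, we obtain
\[
\tr\phi(A)\phi(B)=\tr AB.
\]
With $B=A^*$ this says that $\langle\phi(A),\phi(A^*)^*\rangle=\|A\|_2^2$, so $\phi(A^*)=\phi(A)^*$ by (a). Hence $\phi$ preserves the inner product of $\HS$, and it agrees on $\HS$ with a map $\theta$ as in Lemma \ref{L:shift}.

Now let $A\in\B$ be arbitrary and put $B=\theta^{-1}(\phi(A))$. For every rank-one $F$,
\[
\theta(B-F)=\phi(A)+\phi(-F)\cong A-F,
\]
so $B-F$ and $A-F$ have the same spectrum. Lemma \ref{L:id}, applied to $A-\mu I$ and $B-\mu I$ with $\mu>\max(\|A\|,\|B\|)$, gives $B=A$. Thus $\phi=\theta$.
\end{proof}

This completes the proof of the main theorem. We turn to the two companion results.

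\begin{proof}[Proof of Theorem \ref{T:prod}]
Put $J=\phi(I)$, so that $J^2=I$, and define $\psi(A)=\phi(A)J$ for $A\in\HS$. By \eqref{E:prod}, both $\psi(A)$ and $(J\phi(A^*))^*$ are unitarily similar to $A$, and their inner product is $\tr\phi(A)\phi(A^*)=\|A\|_2^2$. So (a) gives
\begin{equation}\label{E:J}
J\phi(A^*)=\psi(A)^*,\qquad A\in\HS.
\end{equation}
Consequently
\begin{equation}\label{E:skew}
\psi(A)\psi(B)^*=\phi(A)\phi(B^*)\cong AB^*,\qquad A,B\in\HS.
\end{equation}
Taking traces, we see that Lemma \ref{L:shift} applies to $\psi$. Let $\theta$ be the map it provides. If $\theta$ were a *-antiautomorphism and $\dim H=2$, then \eqref{E:skew} would read $\theta(B^*A)\cong AB^*$. This fails for $A=e_2\otimes e_1$ and $B=e_2\otimes e_2$, where $AB^*=0\ne B^*A$. So $\theta$ is a *-automorphism.

By \eqref{E:J}, for $A\in\HS$ we have $J\theta(A)J=J\phi(A)=\theta(A^*)^*=\theta(A)$. Hence $J$ commutes with all of $\HS$, and therefore $J=\varepsilon I$ with $\varepsilon=\pm1$. Thus $\phi=\varepsilon\theta$ on $\HS$. Finally, for $A\in\B$ and $F$ of rank one,
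\[
\varepsilon\tr\phi(A)\theta(F)=\tr\phi(A)\phi(F)=\tr AF=\tr\theta(A)\theta(F).
\]
Since $\theta(F)$ runs through all rank-one operators, $\phi(A)=\varepsilon\theta(A)$.
\end{proof}

The theorem on 2-local isometries is no longer needed for Theorem \ref{T:sum}, but its proof can be shortened too.

\begin{theorem}[Moln\'ar]\label{T:iso}
If a map $\phi:\B\to\B$ agrees on each pair of points with some surjective, not necessarily linear, isometry of $\B$, then $\phi$ is itself a surjective isometry.
\end{theorem}

To interpret the hypothesis we need, here only, the classical description of these isometries. It follows from the Mazur--Ulam theorem and from theorems of Kadison \cite{Kad} and Dang \cite[Corollary 3.3]{Dang}: the surjective isometries of $\B$ are exactly the maps
\[
A\mapsto UAV+X\qquad\text{and}\qquad A\mapsto UA^*V+X,
\]
where $X\in\B$ and $U,V$ are both unitary or both antiunitary. So $\phi(A)-\phi(B)$ and $A-B$ have the same rank, operator norm and Hilbert--Schmidt norm. Moreover, if either of them is invertible, or is injective with dense range, then so is the other.

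We keep from \cite{Mol} the use of the Hilbert--Schmidt distance and of an injective compact operator. Kuzma's theorem is replaced by a direct computation of the kind familiar from the geometry of matrices. The iteration over unitaries is replaced by Lemma \ref{L:id}, much as at the end of \cite{HS}.

\begin{proof}[Proof of Theorem \ref{T:iso}]
Isometries of the Euclidean plane are surjective, so let $\dim H\ge2$. We are free to compose $\phi$ with surjective isometries. Hence we may assume that $\phi$ fixes $0$ and $e\otimes e$, where $e=e_1$. On $\HS$ the map $\phi$ preserves norms and distances, hence also the real part of the inner product. By (b) it is real-linear there.

By (c), a real-linear space of operators of rank at most one which contains $e\otimes e$ lies in the union of the subspaces $H\otimes e$ and $e\otimes H$, and therefore in one of them. This applies to $\phi(H\otimes e)$ and to $\phi(e\otimes H)$. They cannot lie in the same one, because $x\otimes e+e\otimes y$ has rank two for $x,y\notin\C e$. After composing with the adjoint operation if necessary, we thus have
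\[
\phi(x\otimes e)=Ux\otimes e,\qquad \phi(e\otimes y)=e\otimes Vy
\]
with real-linear isometries $U,V:H\to H$.

Let $x,y\notin\C e$. Then $Ux,Vy\notin\C e$, since $Ux\otimes e+e\otimes Vy$ has rank two. The rank-one operator $R=\phi(x\otimes y)$ keeps rank one when we add $Ux\otimes e$ to it, and also when we add $e\otimes Vy$. By (c), either $R=c\,(Ux\otimes Vy)$ or $R=c\,(e\otimes e)$ for some $c\in\C$. With respect to the independent pairs $(e,Ux)$ and $(e,Vy)$, the rank-one operator
\[
\phi\bigl((e+x)\otimes(e+y)\bigr)=e\otimes e+Ux\otimes e+e\otimes Vy+R
\]
then has coefficient matrix $\left(\begin{smallmatrix}1&1\\1&c\end{smallmatrix}\right)$ or $\left(\begin{smallmatrix}1+c&1\\1&0\end{smallmatrix}\right)$, respectively. This matrix must be singular, so the first case holds and $c=1$. By continuity,
\[
\phi(x\otimes y)=Ux\otimes Vy,\qquad x,y\in H.
\]

In particular, $U(ix)\otimes V(iy)=Ux\otimes Vy$. Fixing $y\neq0$, we see that $U(ix)=\lambda Ux$ with $\lambda$ independent of $x$. Applying this twice gives $\lambda^2=-1$, and it follows that $V(iy)=\lambda Vy$ for all $y$. So $U,V$ are both linear or both conjugate-linear. The operator $D=\sum_n2^{-n}e_n\otimes e_n$ is injective with dense range, hence so is $\phi(D)=\sum_n2^{-n}Ue_n\otimes Ve_n$. Therefore $U$ and $V$ are surjective. Replacing $\phi$ by $U^{-1}\phi(\cdot)V$, we may assume that $\phi$ fixes every rank-one operator $F$.

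Now $\phi(A)-F$ is invertible if and only if $A-F$ is, so $\phi$ fixes every invertible $A$ by Lemma \ref{L:id}. By continuity it fixes each operator $\mu I+F$, which has finite spectrum and is therefore a limit of invertible operators. For arbitrary $A\in\B$ and $\mu>\|A\|=\|\phi(A)\|$, Lemma \ref{L:id} thus applies to $A-\mu I$ and $\phi(A)-\mu I$, and gives $\phi(A)=A$.
\end{proof}

We close by noting where the hypotheses of Theorem \ref{T:sum} enter. Separability is used only in Lemma \ref{L:shift}, where one Hilbert--Schmidt shift, and one vector, must involve a whole basis. The dimension matters only in Step 2 of that lemma: the two matrix units $E_1,E_2$ single out their common basis vector $e_2$, whereas $E_1$ alone does not. As observed in \cite{Mol}, the exception in dimension two does occur, because each $2\times2$ matrix is unitarily similar to its transpose.

\end{document}
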